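\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Tent spaces and translations]{Tent space boundedness via translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Auscher and Prisuelos-Arribas on maximal operators, Calder\'on-Zygmund operators, Riesz potentials and Riesz transforms in tent spaces, including the weak type and atomic statements. A change of variables embeds tent spaces isometrically into vector-valued Lebesgue spaces and replaces each operator by its translates. No local estimate and no change of angle is needed, and weights appear only for the Riesz transform of an elliptic operator.
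\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $0<q,r<\infty$. The conical functional of a measurable function $F$ on $\R^{n+1}_+=\R^n\times(0,\infty)$ is
$$
\A_r(F)(x):=\left(\int_0^\infty\int_{B(x,t)}|F(y,t)|^r\,\frac{dy\,dt}{t^{n+1}}\right)^{\frac1r},\qquad x\in\R^n.
$$
The tent space $T^q_r$ of Coifman, Meyer and Stein \cite{CMS} and its weak version $wT^q_r$ are given by the quasi-norms $\|\A_r(F)\|_{L^q}$ and $\|\A_r(F)\|_{L^{q,\infty}}$.

An operator on $\R^n$ acts on such functions one height $t$ at a time. For the maximal operator or a singular integral, tent space bounds do not follow from off-diagonal decay, which is too slow. The corresponding bounds for the vertical functional $(\int_0^\infty|F(x,t)|^r\frac{dt}t)^{1/r}$ are classical, but the $L^q$ norms of the two functionals are in general not equivalent \cite{AHM}.

Auscher and Prisuelos-Arribas \cite{AP} obtained the conical bounds. For each operator they estimate its averages over $B(x,t)$ by a local term and a global term, and they treat these by change of angle, weighted inequalities and extrapolation. The simplest later treatment known to us is due to Martell and Portal \cite{MP}. They prove that the averages $\fint_{B(\cdot,t)}w$ of a Muckenhoupt weight are Muckenhoupt weights uniformly in $t$, and deduce the strong type bounds by extrapolation. Their weak type bound for the maximal operator still rests on the local estimate \cite[Lemma 4.1]{AP} together with the Fefferman-Stein inequality. For singular integrals they add the Coifman-Fefferman inequality and $A_\infty$ extrapolation to Lorentz spaces.

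Our starting point is the substitution $y=x+tz$, which gives
\begin{equation}\label{eq:key}
\A_r(F)(x)=\left(\int_0^\infty\int_{B(0,1)}|F(x+tz,t)|^r\,\frac{dz\,dt}{t}\right)^{\frac1r}.
\end{equation}
So the conical functional is itself a vertical functional, with parameter $(z,t)$ instead of $t$. For each value of the parameter, $x\mapsto F(x+tz,t)$ is a translate of $F(\cdot,t)$. Now the maximal operator and the Riesz potentials commute with translations, and a translate of a Calder\'on-Zygmund operator is another one with the same constants. The classical vector-valued inequalities therefore apply as they stand, and give the strong and weak type bounds at once.

For these operators, this removes the local estimates, the change of angle, the weighted inequalities and extrapolation. For the Riesz transform of an elliptic operator we keep the scheme of \cite{MP}, and \eqref{eq:key} removes the lemma on averaged weights. For the atomic statements we use, as \cite{AP} does, the molecular argument of Coifman and Weiss \cite{CW}. Running it at each fixed height, on cylinders rather than tents, reduces it to one telescoping sum.

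The substitution in \eqref{eq:key} is the familiar way of writing the Lusin area integral over a fixed cone \cite[Chapter IV]{Stein}. Vector-valued methods for tent spaces go back to Harboure, Torrea and Viviani \cite{HTV} and Ruiz and Torrea \cite{RT}; see also \cite{HNP}. The usual embedding is $F\mapsto \one_{B(x,t)}(y)F(y,t)$. The advantage of \eqref{eq:key} is that it turns an operator in $y$ into an operator of the same kind in $x$. We have not seen it used for this purpose.

\section{Main results}

Given an operator $T$ on $\R^n$, we write $T(F)(x,t):=T(F(\cdot,t))(x)$. The following are Theorems 2.1--2.4 of \cite{AP}. The operators and the atomic spaces $\mathfrak T^q_r$ are defined in the sections where they are used.

\begin{theorem}\label{thm:M}
Let $1<r<\infty$. The centered Hardy-Littlewood maximal operator $\M$ is bounded
\begin{enumerate}
\item[$(a)$] on $T^q_r$, if $1<q<\infty$;
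\item[$(b)$] from $T^1_r$ to $wT^1_r$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:CZ}
Let $1<r<\infty$. A Calder\'on-Zygmund operator $\T$ of order $\delta\in(0,1]$ is bounded
\begin{enumerate}
\item[$(a)$] on $T^q_r$, if $1<q<\infty$;
\item[$(b)$] from $T^1_r$ to $wT^1_r$;
\item[$(c)$] from $\mathfrak T^q_r$ to $T^q_r$, if $\frac n{n+\delta}<q\le1$;
\item[$(d)$] on $\mathfrak T^q_r$, if $\frac n{n+\delta}<q\le1$ and $\T^*(1)=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:I}
Let $0<\alpha<n$, $1\le r<\infty$, and $1<p<q<\infty$ with $\frac1p-\frac1q=\frac\alpha n$. Then $\I_\alpha$ and $\M_\alpha$ are bounded from $T^p_r$ to $T^q_r$.
\end{theorem}

\begin{theorem}\label{thm:R}
If $L=-\operatorname{div}(A\nabla)$ is elliptic with bounded measurable complex coefficients, then $\nabla L^{-1/2}$ is bounded on $T^q_r$ whenever $q_-(L)<q,r<q_+(L)$.
\end{theorem}

Theorem \ref{thm:I} is stated for $r>\frac n{n-\alpha}$ in \cite{AP} and for $r>1$ in \cite{MP}.

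Theorem \ref{thm:CZ} $(a)$, $(b)$ and Theorem \ref{thm:R} have the same meaning as in \cite{AP}. The estimate is proved for $F\in T^r_r\cap T^q_r$, so that $F(\cdot,t)\in L^r(\R^n)$ for a.e.\ $t$. The operator then extends by continuity, since this class is dense in $T^q_r$ and the target spaces are complete. In all other cases the operator is defined directly on the whole space.

\section{Translations}

Fix $1\le r<\infty$ and set
$$
\Omega:=B(0,1)\times(0,\infty),\qquad d\mu(z,t):=\frac{dz\,dt}t,\qquad X:=L^r(\Omega,\mu).
$$
We regard a function $g$ on $\R^n\times\Omega$ also as the map $x\mapsto g(x,\cdot)$. Its quasi-norms in $L^q(X)$ and $L^{1,\infty}(X)$ are those of $x\mapsto\|g(x,\cdot)\|_X$ in $L^q(\R^n)$ and $L^{1,\infty}(\R^n)$. Operators on $\R^n$ act on $g$ in the variable $x$. Define
$$
JF(x,z,t):=F(x+tz,t).
$$
The map $(x,z,t)\mapsto(x+tz,z,t)$ is a measure preserving diffeomorphism of $\R^n\times\Omega$, so $J$ respects measurability and equality almost everywhere. Formula \eqref{eq:key} says that $\A_r(F)(x)=\|JF(x,\cdot)\|_X$. Hence
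\begin{equation}\label{eq:iso}
\|F\|_{T^q_r}=\|JF\|_{L^q(X)},\qquad \|F\|_{wT^1_r}=\|JF\|_{L^{1,\infty}(X)}.
\end{equation}
In particular, by Fubini's theorem and with $v_n:=|B(0,1)|$,
\begin{equation}\label{eq:Trr}
\|F\|_{T^r_r}=v_n^{1/r}\,\|F\|_{L^r(dx\,dt/t)}.
\end{equation}

\section{Hardy-Littlewood maximal operator}

Let $\M(f)(x):=\sup_{\tau>0}\fint_{B(x,\tau)}|f|$. We use the Fefferman-Stein inequality \cite[Theorem 1]{FS}.

\begin{proposition}\label{prop:FS}
For $1<q,r<\infty$,
$$
\|\M g\|_{L^q(X)}\lesssim\|g\|_{L^q(X)},\qquad
\|\M g\|_{L^{1,\infty}(X)}\lesssim\|g\|_{L^1(X)}.
$$
\end{proposition}

In \cite{FS} this is written for $\ell^r$, and the passage to $X$ is routine. The $\ell^r$ statement covers finite sums $\sum_k f_k(x)\one_{E_k}(z,t)$ with disjoint sets $E_k$ of finite measure. Any $g\in L^q(X)$, $1\le q<\infty$, is a limit of such sums $g_m$ in norm and almost everywhere. Fatou's lemma gives first $\M g\le\liminf_m\M g_m$ and then the two inequalities.

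\subsection{Proof of Theorem \ref{thm:M}}
Since $\M$ commutes with translations, $J(\M F)=\M(JF)$. By \eqref{eq:iso}, parts $(a)$ and $(b)$ are the two inequalities of Proposition \ref{prop:FS} for $g=JF$. \qed

\section{Calder\'on-Zygmund operators}

A standard kernel of order $\delta$ is a function $K(x,y)$, defined for $x\ne y$, such that
\begin{equation}\label{eq:kernel}
\begin{gathered}
|K(x,y)|\le\frac C{|x-y|^n},\\
|K(x+h,y)-K(x,y)|+|K(x,y+h)-K(x,y)|\le\frac{C|h|^\delta}{|x-y|^{n+\delta}}
\end{gathered}
\end{equation}
whenever $2|h|<|x-y|$. A Calder\'on-Zygmund operator of order $\delta$ is a bounded linear operator $\T$ on $L^2(\R^n)$ for which there is such a kernel with $\T f(x)=\int K(x,y)f(y)\,dy$ a.e.\ off the support of $f$. Both the boundedness and the representation persist on $L^r(\R^n)$ for $1<r<\infty$ \cite[Theorem 5.10]{Duo}. We fix such an $r$ in this section.

We use the theorem of Benedek, Calder\'on and Panzone \cite{BCP}, in its form for non-convolution kernels (\cite{RRT}, \cite[Theorem 5.17]{Duo}). Its proof is the scalar one with norms in place of absolute values.

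\begin{proposition}\label{prop:BCP}
Let $S$ be a bounded linear operator on $L^r(X)$. Let $\mathbf K(x,y)$, $x\neq y$, be bounded operators on $X$ satisfying \eqref{eq:kernel} in operator norm. Suppose that $Sg(x)=\int\mathbf K(x,y)g(y)\,dy$ a.e.\ off the support of $g$, for every $g\in L^r(X)$ with compact support in $\R^n$. Then, for $1<q<\infty$ and $g\in L^r(X)$,
$$
\|Sg\|_{L^q(X)}\lesssim\|g\|_{L^q(X)},\qquad
\|Sg\|_{L^{1,\infty}(X)}\lesssim\|g\|_{L^1(X)}.
$$
\end{proposition}

\subsection{Proof of Theorem \ref{thm:CZ}, parts $(a)$ and $(b)$}
The map $Ug(x,z,t):=g(x+tz,z,t)$ is an invertible isometry of $L^r(X)=L^r(\R^n\times\Omega)$, and $\T$ is bounded on this space by Fubini's theorem. Hence so is $S:=U\T U^{-1}$. If $g$ has compact support in $\R^n$, then for a.e.\ $x$ off that support and a.e.\ $(z,t)$,
\begin{align*}
Sg(x,z,t)&=\int_{\R^n}K(x+tz,y)\,g(y-tz,z,t)\,dy\\
&=\int_{\R^n}K(x+tz,y+tz)\,g(y,z,t)\,dy.
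\end{align*}
Thus the kernel $\mathbf K(x,y)$ of $S$ is multiplication by $(z,t)\mapsto K(x+tz,y+tz)$. The norm of a multiplication operator on $X$ is at most the supremum of the modulus of the multiplier, and the bounds in \eqref{eq:kernel} do not change when $x$ and $y$ are translated together. So $\mathbf K$ satisfies \eqref{eq:kernel}.

For $F\in T^r_r$ we have $U^{-1}JF(x,z,t)=F(x,t)$, and therefore $S(JF)=J(\T F)$. By \eqref{eq:iso}, parts $(a)$ and $(b)$ are the two inequalities of Proposition \ref{prop:BCP} for $g=JF$. \qed

\subsection{Proof of Theorem \ref{thm:CZ}, parts $(c)$ and $(d)$}
Let $0<q\le1$. A $T^q_r$ atom associated with a ball $B$ is a function $A$ that vanishes outside $\widehat B:=\{(x,t):d(x,\R^n\setminus B)\ge t\}$ and satisfies
$$
\|A\|_{L^r(dx\,dt/t)}\le|B|^{\frac1r-\frac1q}.
$$
It is a $\mathfrak T^q_r$ atom if also $\int_{\R^n}A(x,t)\,dx=0$ for a.e.\ $t$. The space $\mathfrak T^q_r$ consists of the sums $\sum_i\lambda_iA_i$ of $\mathfrak T^q_r$ atoms with $\lambda\in\ell^q$. Its quasi-norm is the infimum of $\|\lambda\|_{\ell^q}$ over all representations. The condition $\T^*(1)=0$ means that $\int\T f=0$ for every compactly supported $f\in L^r(\R^n)$ with integral zero.

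We first record how a series of $T^q_r$ atoms with $\lambda\in\ell^q$ converges. For $\eta>0$, let $Y_\eta:=L^r(\R^n\times(\eta,\infty),dx\,dt/t)$. An atom vanishes on $\{t>\eta\}$ unless its ball has radius greater than $\eta$, so every atom satisfies $\|A\|_{Y_\eta}\le(v_n\eta^n)^{1/r-1/q}$. Since $\ell^q\subset\ell^1$, the series converges absolutely in each $Y_\eta$, and hence absolutely almost everywhere. Moreover $\A_r(A)$ vanishes outside $B$, so H\"older's inequality and \eqref{eq:Trr} give $\|A\|_{T^q_r}\le v_n^{1/r}$. As $\|\cdot\|_{T^q_r}^q$ is countably subadditive,
\begin{equation}\label{eq:sum}
\Big\|\sum_i\lambda_iA_i\Big\|_{T^q_r}\le v_n^{1/r}\|\lambda\|_{\ell^q}.
\end{equation}
Applied to the tails, this shows that the series has the same sum in $T^q_r$.

\begin{lemma}\label{lem:atom}
Suppose that $\varepsilon:=n+\delta-\frac nq>0$, and let $A$ be a $\mathfrak T^q_r$ atom. Then $\T A=C\sum_{j\ge1}2^{-j\varepsilon}A^{(j)}$ a.e., where the $A^{(j)}$ are $T^q_r$ atoms and $C$ does not depend on $A$. If $\T^*(1)=0$, they can be chosen to be $\mathfrak T^q_r$ atoms.
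\end{lemma}

\begin{proof}
Let $B=B(x_B,\rho)$ be the ball of $A$, and put
$$
B_j:=2^jB,\qquad G:=\T A,\qquad a(t):=\Big(\fint_B|A(y,t)|^r\,dy\Big)^{\frac1r}.
$$
Then $a(t)=0$ for $t>\rho$, and $\|a\|_{L^r(dt/t)}\le|B|^{-1/q}$. Consider, for $j\ge1$, the following condition on a function $H$:
\begin{equation}\label{eq:piece}
H(x,t)=0\ \text{ for }x\notin B_j,\qquad
\Big(\fint_{B_j}|H(x,t)|^r\,dx\Big)^{\frac1r}\lesssim2^{-j(n+\delta)}a(t).
\end{equation}
Such a function vanishes outside $B_j\times(0,\rho]\subset\widehat{B_{j+1}}$, and
$$
\|H\|_{L^r(dx\,dt/t)}\lesssim2^{-j(n+\delta)}|B_j|^{\frac1r}|B|^{-\frac1q}
\lesssim2^{-j\varepsilon}|B_{j+1}|^{\frac1r-\frac1q}.
$$
So it is $C2^{-j\varepsilon}$ times a $T^q_r$ atom, and it suffices to split $G$ into such pieces.

For a.e.\ $(x,t)$ with $x\notin B_1$, the cancellation of $A$ and \eqref{eq:kernel} give
\begin{equation}\label{eq:decay}
|G(x,t)|=\Big|\int_B\big(K(x,y)-K(x,x_B)\big)A(y,t)\,dy\Big|
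\lesssim\frac{\rho^{n+\delta}\,a(t)}{|x-x_B|^{n+\delta}}.
\end{equation}
Let $G_1:=\one_{B_1}G$ and $G_j:=\one_{B_j\setminus B_{j-1}}G$ for $j\ge2$. Then $G_j$ satisfies \eqref{eq:piece}: for $j=1$ because $\T$ is bounded on $L^r(\R^n)$, and for $j\ge2$ by \eqref{eq:decay}. Since $G=\sum_jG_j$, the first assertion follows.

Now assume $\T^*(1)=0$, so that $\int_{\R^n}G(y,t)\,dy=0$ for a.e.\ $t$. Set $E_0:=0$ and, for $j\ge1$,
$$
E_j(x,t):=\frac{\one_{B_j}(x)}{|B_j|}\int_{B_j}G(y,t)\,dy
=-\frac{\one_{B_j}(x)}{|B_j|}\int_{\R^n\setminus B_j}G(y,t)\,dy.
$$
The second expression and \eqref{eq:decay} give $|E_j(x,t)|\lesssim2^{-j(n+\delta)}a(t)$. Hence
$$
H_j:=G_j-E_j+E_{j-1}
$$
satisfies \eqref{eq:piece}. The first expression shows that $\int_{\R^n}H_j(x,t)\,dx=0$. Finally, $\sum_{j=1}^NH_j=\one_{B_N}G-E_N\to G$ a.e.
\end{proof}

Let $F=\sum_i\lambda_iA_i$, with $\mathfrak T^q_r$ atoms $A_i$ and $\lambda\in\ell^q$. The series converges in each $Y_\eta$, where $\T$ is bounded. So $\T F$ is defined at almost every height, and by Lemma \ref{lem:atom},
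$$
\T F=\sum_i\lambda_i\T A_i=C\sum_{i,j}\lambda_i2^{-j\varepsilon}A_i^{(j)}.
$$
The coefficients of the double series have $\ell^q$ quasi-norm $\lesssim\|\lambda\|_{\ell^q}$; in particular it converges absolutely a.e.\ and may be summed in any order. Taking the infimum over the representations of $F$, we obtain $(c)$ from \eqref{eq:sum}, and $(d)$ from the definition of $\mathfrak T^q_r$. \qed

\section{Riesz potentials and fractional maximal functions}

For $0<\alpha<n$ and a normalizing constant $c_{n,\alpha}>0$, set\footnote{The definition of $\M_\alpha$ in the arXiv version of \cite{AP} has $\tau^{\alpha/n}$ in place of $\tau^\alpha$. The domination by $\I_\alpha$ used there shows that the usual definition is intended.}
$$
\I_\alpha(f)(x):=c_{n,\alpha}\int_{\R^n}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy,\qquad
\M_\alpha(f)(x):=\sup_{\tau>0}\tau^\alpha\fint_{B(x,\tau)}|f|.
$$
Since $\tau^{\alpha-n}\le|x-y|^{\alpha-n}$ for $y\in B(x,\tau)$, we have $\M_\alpha(f)\lesssim\I_\alpha(|f|)$. The Hardy-Littlewood-Sobolev theorem \cite[Chapter V, Theorem 1]{Stein} states that $\I_\alpha$ is bounded from $L^p(\R^n)$ to $L^q(\R^n)$ when $1<p<q<\infty$ and $\frac1p-\frac1q=\frac\alpha n$.

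\subsection{Proof of Theorem \ref{thm:I}}
It is enough to treat $\I_\alpha$ and $F\ge0$. Since $\I_\alpha$ commutes with translations, $J(\I_\alpha F)=\I_\alpha(JF)$. By Minkowski's integral inequality in $X$,
$$
\A_r(\I_\alpha F)(x)=\|\I_\alpha(JF)(x,\cdot)\|_X
\le c_{n,\alpha}\int_{\R^n}\frac{\|JF(y,\cdot)\|_X}{|x-y|^{n-\alpha}}\,dy
=\I_\alpha(\A_r(F))(x).
$$
Now take $L^q$ norms and apply the Hardy-Littlewood-Sobolev theorem. \qed

\section{Riesz transform}

Let $A$ be a bounded measurable complex $n\times n$ matrix on $\R^n$ such that $\operatorname{Re}A(x)\xi\cdot\bar\xi\ge\lambda|\xi|^2$ for some $\lambda>0$, all $\xi\in\mathbb C^n$ and a.e.\ $x$. Let $L=-\operatorname{div}(A\nabla)$ be the associated maximal accretive operator. The numbers $q_-(L)$ and $q_+(L)$ are the infimum and the supremum of those $p\in(1,\infty)$ for which $\{t\nabla e^{-t^2L}\}_{t>0}$ is uniformly bounded on $L^p(\R^n)$.

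Given $q,r$ as in Theorem \ref{thm:R}, fix $p_0,p_1$ with $q_-(L)<p_0<q,r<p_1<q_+(L)$. Put $s:=r/p_0$ and $\sigma:=(p_1/r)'$. For a weight $w$, define
$$
[w]:=\sup_B\Big(\fint_Bw\Big)\Big(\fint_Bw^{1-s'}\Big)^{s-1}
+\sup_B\Big(\fint_Bw^\sigma\Big)^{\frac1\sigma}\Big(\fint_Bw\Big)^{-1},
$$
where $B$ runs over all balls. Thus $[w]<\infty$ means that $w\in A_s\cap RH_\sigma$. Clearly $[w(\cdot-h)]=[w]$ for every $h\in\R^n$.

We use two results on which \cite{AP} and \cite{MP} also rely. The first is due to Auscher and Martell \cite[Theorem 5.2]{AM3}: there is a non-decreasing function $\varphi$ such that, whenever $[w]<\infty$,
\begin{equation}\label{eq:AM}
\|\nabla L^{-1/2}f\|_{L^r(w)}\le\varphi([w])\,\|f\|_{L^r(w)},\qquad f\in L^r(\R^n).
\end{equation}
An explicit $\varphi$ is given in \cite[Sections 1.2 and 3.2]{BFP}. The second is limited range extrapolation (\cite[Theorem 4.9]{AM1}, \cite[Theorem 3.31]{CMP}).

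\begin{proposition}\label{prop:extra}
Let $u,v\ge0$ be measurable on $\R^n$, and suppose that $\|u\|_{L^r(w)}\le\varphi([w])\|v\|_{L^r(w)}$ whenever $[w]<\infty$. Then $\|u\|_{L^q}\le C\|v\|_{L^q}$, with $C$ independent of $u$ and $v$.
\end{proposition}

The references assume that the left-hand sides are finite. One removes this assumption by replacing $u$ with $\min(u,N)\one_{B(0,N)}$ and letting $N\to\infty$.

\subsection{Proof of Theorem \ref{thm:R}}
Let $F\in T^r_r$ and $[w]<\infty$. By \eqref{eq:key} and Fubini's theorem,
$$
\|\A_r(F)\|_{L^r(w)}^r=\int_\Omega\|F(\cdot,t)\|^r_{L^r(w(\cdot-tz))}\,d\mu(z,t),
$$
and the same identity holds for $\nabla L^{-1/2}F$. Applying \eqref{eq:AM} with the weight $w(\cdot-tz)$ under the integral, we get
$$
\|\A_r(\nabla L^{-1/2}F)\|_{L^r(w)}\le\varphi([w])\,\|\A_r(F)\|_{L^r(w)}.
$$
Proposition \ref{prop:extra} gives $\|\nabla L^{-1/2}F\|_{T^q_r}\lesssim\|F\|_{T^q_r}$. \qed

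\section{Concluding remarks}

In \cite{AP}, estimates on amalgam spaces are deduced from those on tent spaces by a retraction. They can also be read off directly. For fixed $t$, the norm of the slice space $(E^q_r)_t$ is the $L^q$ norm of
$$
x\mapsto\Big(\fint_{B(x,t)}|f(y)|^r\,dy\Big)^{\frac1r}=\Big(\fint_{B(0,1)}|f(x+tz)|^r\,dz\Big)^{\frac1r}.
$$
So the proofs of Theorems \ref{thm:M}, \ref{thm:CZ} $(a)$, $(b)$, \ref{thm:I} and \ref{thm:R} apply with $\Omega=B(0,1)$, and the constants do not depend on $t$.

Formula \eqref{eq:key} relies on the group structure of $\R^n$. We make no claim about tent spaces over general metric measure spaces, where averaging the weight as in \cite{MP} still makes sense but translating it does not.

\end{document}
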